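\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{On Gaussian Wiretap Channels with Two Transmitters: Short Proofs for Achievable Schemes and Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bounds of Fritschek and Wunder for the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper. The proof splits the information at a receiver into a message part and a jamming part, and uses only the chain rule, data processing and elementary entropy bounds. It needs no quantized channel and no side information, and it covers the Gaussian and the linear deterministic models at once. The unspecified constant in the original bounds becomes two bits, and all encoders may be stochastic. The same argument gives a second sum-rate bound, which determines the secure generalized degrees of freedom in a range that the original work left open. We also derive the achievable rates from one scalar scheme. They are recovered exactly in the deterministic models, and in the Gaussian models with a larger constant loss than originally claimed.
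\end{abstract}

\section{Introduction}
The wiretap channel of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK} has a single transmitter. A second transmitter changes the problem, because it can jam the eavesdropper \cite{TY}. If it only jams, we have the wiretap channel with a helper (WT-H). If it also carries a message, we have the multiple access wiretap channel (MAC-WT). The secrecy capacity is unknown for the Gaussian version of either model, and research has turned to approximations. Secure degrees of freedom (s.d.o.f.) describe the growth of the capacity with the transmit power, but treat all links as equally strong. Generalized degrees of freedom (g.d.o.f.) \cite{ETW} keep track of the link strengths. They are often found by solving a linear deterministic (LD) model \cite{ADT} and carrying the solution over to the Gaussian channel. Under a secrecy constraint this last step is delicate, since the information at one receiver must be bounded from above and that at the other from below.

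{\bf Previous and related work:}
Xie and Ulukus \cite{XU} showed that the s.d.o.f.\ are $\frac12$ for the WT-H and $\frac23$ for the two-user MAC-WT, for almost all gains. Their converse rests on two lemmas, on the secrecy penalty and on the role of a helper. Fritschek and Wunder \cite{FW} extended both bounds to unequal link strengths and gave layered schemes that meet them for certain parameters. Their converse passes to the integer-valued channel of \cite{MXU} and from there to a truncated binary model. It then uses two lemmas on floor functions and a case analysis over the order of the link strengths. It also assumes a deterministic encoder in the WT-H. Chen and Geng \cite{CG} later treated the WT-H directly and with a stochastic encoder. Up to constants, their Lemma~1 gives the bound $r_{ub3}$ below, and also $r_{ub1}$ when $n_E\le\max\{n_1,n_2\}$. Their proof uses several noisy side-information signals, and three auxiliary lemmas for $r_{ub3}$ alone. It does not cover the MAC-WT, for which we know of no proof other than that of \cite{FW}.

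{\bf Contributions:}
Our main result is a short proof of all the upper bounds of \cite{FW}, namely its Theorems 6 and 8 and their LD versions, Theorems 2 and 4.\footnote{Theorem numbers of \cite{FW} refer to the arXiv version.} The proof is Section~\ref{sec:upper}, which does not depend on Section~\ref{sec:ach}. Let $M$ be the information a receiver has about the messages, and $J$ the further information it has about the inputs. Secrecy forces each user's message to be covered by the other user's jamming, and the legitimate receiver hears this jamming too. For equal link strengths this gives $M\le J$ with one message and $M\le 2J$ with two, while $M+J$ is at most the capacity of the link. Unequal strengths are handled by attenuating the received signal, at a cost of at most one bit per level. The same two lemmas show that $r_{ub3}$ holds for the MAC-WT, which \cite{FW} left open. We also treat the achievable rates of \cite{FW}, with a weaker constant in the Gaussian case; see Section~\ref{sec:disc}.

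The balance between message and jamming is the idea of \cite{XU}. The common and private parts and the layer patterns come from \cite{FW}. Weakening the eavesdropper is used in both \cite{FW} and \cite{CG}. Our contribution is to condition on the messages throughout and to attenuate both receivers, which removes the intermediate models, the side information and the case analysis.

\section{System Model}
We scale both power constraints to $\frac1n E\|X_i^n\|^2\le1$. The legitimate receiver and the eavesdropper observe
\begin{align*}
Y_1&=h_1X_1+h_2X_2+Z_1,\\
Y_2&=h_E(X_1+X_2)+Z_2,
\end{align*}
with real gains of arbitrary sign and white noise $Z_1,Z_2\sim\mathcal N(0,1)$. Logarithms are binary. The \emph{level} of link $i\in\{1,2,E\}$ is $n_i=\log|h_i|=\frac12\log\mathrm{SNR}_i$. As in \cite{FW}, levels are nonnegative. We do not round them.

\subsubsection{MAC-WT}
User $i$ maps a uniform message $W_i$ of rate $R_i$ to $X_i^n$, possibly at random. The pairs $(W_1,X_1^n)$ and $(W_2,X_2^n)$ are independent. Write $W=(W_1,W_2)$. The sum-rate $R_\Sigma=R_1+R_2$ is achievable if there are codes for which both the probability of wrongly decoding $W$ from $Y_1^n$ and the leakage $\frac1nI(W;Y_2^n)$ tend to zero.

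\subsubsection{WT-H}
This is the special case in which $W_2$ is constant. We write $R=R_1$.

\subsection{Secure Generalized Degrees of Freedom}
Fix $\beta_1=n_2/n_1$ and $\beta_2=n_E/n_1$. The secure g.d.o.f.\ are the limit of the secrecy (sum-)capacity divided by $n_1$, as $n_1\to\infty$.

\subsection{The Linear Deterministic Approximation}
In the LD model the levels are integers and the inputs lie in $\mathbb F_2^q$, where $q=\max\{n_1,n_2,n_E\}$. With the $q\times q$ down-shift matrix $\mathbf S$, the outputs are
\begin{align*}
Y_1&=\mathbf S^{q-n_1}X_1\oplus\mathbf S^{q-n_2}X_2,\\
Y_2&=\mathbf S^{q-n_E}(X_1\oplus X_2).
\end{align*}
For both models we put
\begin{align*}
m&=\min\{n_1,n_2,n_E\},& n_\Delta&=|n_1-n_2|,\\
n_c&=m+n_\Delta,& n_p&=\min\{n_1,n_2\}-m.
\end{align*}
Then $n_c=\min\{n_E+n_\Delta,\max\{n_1,n_2\}\}$ and $n_p=\max\{n_1,n_2\}-n_c$ are the sizes of the common and private parts in \cite{FW}. For $n_\Delta>0$ let $\ell=\lceil m/n_\Delta\rceil$, which depends only on $\beta_1$ and $\beta_2$. Finally, let
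\[
c=0\ \text{ (LD model)},\qquad c=1\ \text{ (Gaussian model)}.
\]

\section{Main Results}
\subsection{Results for the WT-H}
\begin{theorem}\label{thm:achH}
Let $n_1\ne n_2$, $n_Q=n_c\bmod 2n_\Delta$ and
\[
r=n_p+\Big\lfloor\frac{n_c}{2n_\Delta}\Big\rfloor n_\Delta+
\begin{cases}\min\{n_Q,n_\Delta\},&n_1>n_2,\\ (n_Q-n_\Delta)^+,&n_1<n_2.\end{cases}
\]
The secrecy capacity of the WT-H is at least $r$ in the LD model and at least $r-3\ell-6$ in the Gaussian model.
\end{theorem}

\begin{theorem}\label{thm:ubH}
In both models, every achievable secrecy rate of the WT-H satisfies $R\le\min\{r_{ub1},r_{ub2},r_{ub3}\}+c$, where
\begin{align*}
r_{ub1}&=n_p+\tfrac12n_c+\tfrac12(n_1-n_2)^+,\\
r_{ub2}&=n_1,\\
r_{ub3}&=\max\{n_2,\,n_1-m\}.
\end{align*}
\end{theorem}
In \cite{FW} the third bound is written as
\[
n_2+(n_1-n_2-n_E)^++[n_E-n_2-(n_E-n_1+n_2)^+]^+.
\]
With $u=\min\{n_E,n_1-n_2\}$ this is $n_1-u+(u-n_2)^+=\max\{n_2,n_1-n_E,n_1-n_2\}$, which equals $r_{ub3}$.

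\subsection{Results for the MAC-WT}
The users are interchangeable, so we take $n_1\ge n_2$.
\begin{theorem}\label{thm:achM}
Let $n_1>n_2$, $n_Q=n_c\bmod3n_\Delta$ and
\[
r=n_p+\Big\lfloor\frac{n_c}{3n_\Delta}\Big\rfloor2n_\Delta+\min\{n_Q,n_\Delta\}+(n_Q-2n_\Delta)^+.
\]
The secrecy sum-capacity of the MAC-WT is at least $r$ in the LD model and at least $r-3\ell-6$ in the Gaussian model.
\end{theorem}

\begin{theorem}\label{thm:ubM}
In both models, every achievable secrecy sum-rate of the MAC-WT satisfies
\begin{align}
R_\Sigma&\le n_p+\tfrac23n_c+\tfrac13n_\Delta+c,\label{eq:mac1}\\
R_\Sigma&\le r_{ub3}+c.\label{eq:mac2}
\end{align}
\end{theorem}
Since $n_p=0$ for $n_E>n_2$, the bound \eqref{eq:mac1} contains both cases of \cite[Thms.~4 and 8]{FW}. To our knowledge, \eqref{eq:mac2} is new.

\begin{remark}
The Gaussian bounds of \cite{FW} use the rounded levels $\lfloor n_i\rfloor$. We have $r_{ub1}=\frac12(\max\{n_1,n_2\}+n_1-m)$, and the right side of \eqref{eq:mac1} is $n_1-\frac m3+c$. So rounding lowers each bound by less than one, and Theorems 6 and 8 of \cite{FW} hold with the constant $2$.
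\end{remark}

\subsection{Discussion}\label{sec:disc}
If $m\le3n_\Delta$, then $\ell\le3$, and the rate in Theorem~\ref{thm:achM} is $n_1-\min\{m,n_\Delta\}=r_{ub3}$ by \eqref{eq:rate} below. Together with \eqref{eq:mac2} this gives the following.
\begin{corollary}
Let $n_1>n_2$ and $m\le3n_\Delta$. The secrecy sum-capacity of the MAC-WT equals $r_{ub3}$ in the LD model, and lies between $r_{ub3}-15$ and $r_{ub3}+1$ in the Gaussian model.
\end{corollary}
For $\beta_2=1$ and $0<\beta_1\le\frac34$ the secure g.d.o.f.\ are therefore $\max\{\beta_1,1-\beta_1\}$. This is the range in which \cite{FW} reports that a matching converse is missing.

The LD parts of Theorems~\ref{thm:achH} and~\ref{thm:achM} are exactly Theorems 1 and 3 of \cite{FW}. The Gaussian parts correspond to its Theorems 5 and 7, which cannot hold as printed. At $(\beta_1,\beta_2)=(\frac34,1)$ the printed formulas give the g.d.o.f.\ $\frac34$ and $\frac54$, above the upper bounds $\frac58$ and $\frac34$. The accompanying text shows that the intended rate is the LD rate less half a bit per layer. We prove the intended g.d.o.f., and a gap to the LD rate that does not grow with the SNR. We do not obtain the half-bit constant, and our Gaussian scheme uses stochastic encoders. Part of our loss pays for the fact that the eavesdropper sees a real sum, whereas the secrecy argument of \cite{FW} concerns that sum reduced modulo a lattice.

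\section{Analysis of the Achievable Schemes}\label{sec:ach}
Layer $j\ge0$ has width $w_j=\min\{n_\Delta,(m-jn_\Delta)^+\}$, so exactly $\ell$ layers have positive width. User $i$ sends message digits in the layers of a set $\mathcal A_i$:
\begin{center}
\begin{tabular}{l|c|c}
&$\mathcal A_1$&$\mathcal A_2$\\\hline
WT-H, $n_1>n_2$&$j$ odd&$\emptyset$\\
WT-H, $n_1<n_2$&$j$ even&$\emptyset$\\
MAC-WT&$j\equiv2\pmod3$&$j\equiv1\pmod3$
\end{tabular}
\end{center}
In each layer of $\mathcal A=\mathcal A_1\cup\mathcal A_2$ the other user sends a uniform jamming digit. All other layers are silent. Below the layers, user~1 sends a private part of width $n_1-m$.

The numbers $n_\Delta,w_0,w_1,\dots$ cut $n_c$ into pieces of length $n_\Delta$ and a remainder. The formulas for $r$ add to $n_p$ the odd-numbered pieces, the even-numbered pieces, and all pieces except numbers $2,5,8,\dots$, respectively. In all three cases, therefore,
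\begin{equation}\label{eq:rate}
r=n_1-m+\sum_{j\in\mathcal A}w_j.
\end{equation}
Let $\sigma$ be the sign of $n_1-n_2$. In the schemes below, layer $j$ of user~1 arrives at $Y_1$ together with layer $j+\sigma$ of user~2. The table shows:
\begin{itemize}
\item[(P)] Every message layer arrives together with a silent layer, and layer $0$ is silent if $\sigma=1$.
\end{itemize}

\subsection{Proof of Theorems 1 and 3: The Deterministic Model}
Number the input bits from the top. Layer $j$ consists of the $w_j$ positions ending at $m-jn_\Delta$. The private part consists of positions $m+1,\dots,n_1$ of user~1. User~2 also sends uniform bits in all positions beyond $n_2$, which do not reach $Y_1$. By (P), every message bit arrives at $Y_1$ without interference.

At $Y_2$, every message bit in a layer is added to its own independent uniform bit. A private bit reaches $Y_2$ only if $m<\min\{n_1,n_E\}$. Then $m=n_2$, so this bit is masked as well. Hence $Y_2$ is independent of the messages.\qed

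\subsection{Proof of Theorems 1 and 3: The Gaussian Model}
We use the standard wiretap coding theorem \cite[Thm.~1]{BMK}, applied to Gaussian outputs as in \cite{XU}. Let $V_1,V_2$ be independent and finite-valued, and let $X_i$ be drawn from $V_i$ by independent channels with $E[X_i^2|V_i]\le1$. Put $V=(V_1,V_2)$. Then every sum-rate below $I(V;Y_1)-I(V;Y_2)$ is achievable. For constant $V_2$ this is the result of \cite{CK}, and it applies to the WT-H.

Let $\rho=2^{n_\Delta}$. For $j\in\mathcal A$, the digits $D_{1,j},D_{2,j}$ are uniform on the integers in $[0,2^{w_j}/4)$. All other digits are zero. Let $U$ be uniform on the integers in $[0,2^{n_1-m}/4)$ and let $G\sim\mathcal N(0,\frac14)$. All these variables are independent. Send
\begin{align*}
X_1&=2^{-m}\textstyle\sum_j\rho^jD_{1,j}+2^{-n_1}U,\\
X_2&=2^{-m}\textstyle\sum_j\rho^jD_{2,j}+2^{-n_2}G.
\end{align*}
Let $V_i$ collect the message digits of user $i$, with $U$ included in $V_1$. By \eqref{eq:rate}, $H(V)\ge r-2\ell-2$.

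If $\rho\le4$, all digits vanish. Otherwise $\sum_{k\ge0}\rho^{-k}\le\frac43$, which we use twice. The first term of $X_i$ is at most $\frac14(1+\frac43)=\frac7{12}$. Thus $|X_1|\le\frac7{12}+\frac14<1$ and $E[X_2^2|V_2]\le(\frac7{12})^2+\frac14<1$.

\subsubsection{Legitimate receiver}
We have $Y_1=A\pm G+Z_1$ with
\[
A=\pm U+2^{n_1-m}\sum_{j\ge0}\rho^jC_j,\quad C_j=\pm D_{1,j}\pm D_{2,j+\sigma},
\]
where the signs are those of $h_1$ and $h_2$. Each integer $C_j$ ranges over an interval of length less than $\rho/2$. Take two different values of $(U,C_0,C_1,\dots)$. If only $U$ differs, the values of $A$ differ by at least $1$. Otherwise let $j$ be the largest index at which $C_j$ differs. Then the values of $A$ differ by at least
\[
2^{n_1-m}\Big(\rho^j-\sum_{k<j}\frac{\rho^{k+1}}2-\frac14\Big)\ge\rho^j-\frac12\sum_{k=0}^j\rho^k\ge\frac13.
\]
So $A$ determines $U$ and all $C_j$, and by (P) it determines $V$. Following Ozarow and Wyner \cite{OW}, take an independent $\Theta$ uniform on $[-\frac12,\frac12]$. Since the values of $3A$ are at least $1$ apart,
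\begin{align*}
H(V|Y_1)&\le H(A|Y_1)=h(3A+\Theta|Y_1)\\
&\le h(3A+\Theta-3Y_1)\\
&\le\tfrac12\log\big(2\pi e(\tfrac{45}4+\tfrac1{12})\big)<3.8.
\end{align*}

\subsubsection{Eavesdropper}
The output $Y_2$ is a function of the independent variables $D_{1,j}+D_{2,j}$ and $B=2^{-n_1}U+2^{-n_2}G+Z_2/h_E$. As in \cite{XU}, the sum of two digits with $K$ values each reveals at most $\log(2K-1)-\log K<1$ bits about the message digit. If $m=n_1$, then $U=0$. Otherwise $m\in\{n_2,n_E\}$, and the Gaussian part of $B$ has variance at least $4^{-m}/4$. Since $0\le2^{-n_1}U<2^{-m}/4$, we get $I(U;B)\le\frac12\log\frac54<0.2$. Hence $I(V;Y_2)\le\ell+0.2$, and
\[
I(V;Y_1)-I(V;Y_2)\ge r-3\ell-6.
\]
This completes the proof.\qed

\section{Analysis of the Upper Bounds}\label{sec:upper}
\subsection{Message Part and Jamming Part}
Fix a code of length $n$. From here on all signals are blocks of length $n$, and $X=(X_1,X_2)$. An \emph{observation with levels} $(s,t)$ is
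\[
Y=\pm2^sX_1\pm2^tX_2+Z\quad\text{or}\quad Y=\mathbf S^{q-s}X_1\oplus\mathbf S^{q-t}X_2,
\]
depending on the model. Here $Z$ is independent white noise of unit variance, and the level $-\infty$ denotes an absent term. Define
\begin{gather*}
M(Y)=\tfrac1nI(W;Y),\qquad J(Y)=\tfrac1nI(X;Y|W),\\
T(Y)=\tfrac1nI(X;Y)=M(Y)+J(Y).
\end{gather*}
We write $M_i(s),J_i(s),T_i(s)$ for these quantities when only user $i$ is observed, at level $s$. They do not depend on the sign, because $Z$ is symmetric.

To \emph{attenuate} $Y$ by $d\ge0$ is to form
\[
Y'=2^{-d}Y+\sqrt{1-4^{-d}}\,Z'\quad\text{or}\quad Y'=\mathbf S^dY,
\]
with fresh noise $Z'$. This is an observation with levels $(s-d,t-d)$. By data processing, attenuation does not increase $M$ or $J$. In particular, $J_i$ is nondecreasing.

The first lemma holds for any code, secure or not. The upper bound in its part (a) is the familiar submodularity of the entropy of independent sums; see \cite{Mad}.

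\begin{lemma}\label{lem:basic}
Let $Y$ have levels $(s,t)$ and let $Y'$ be its attenuation by $d$. Then
\begin{itemize}
\item[(a)] $\max\{J_1(s),J_2(t)\}\le J(Y)\le J_1(s)+J_2(t)$, and the same holds for $T$;
\item[(b)] $M(Y)\le M_1(s)+M_2(t)$;
\item[(c)] $M(Y)\le M(Y')+d-[J_2(t)-J_2(t-d)]\le M(Y')+d$;
\item[(d)] $T(Y)\le\max\{s,t,0\}+c$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The inputs are independent given $W$, so the chain rule gives
\begin{equation}\label{eq:chain}
J(Y)=\tfrac1nI(X_1;Y|W)+J_2(t),
\end{equation}
and $0\le I(X_1;Y|W)\le I(X_1;Y|X_2,W)=nJ_1(s)$. The users may be exchanged, and the same steps apply without $W$.

(b) We have $I(W_1;Y)\le I(W_1;Y,X_2)=nM_1(s)$ and $I(W_2;Y|W_1)\le I(W_2;Y,W_1,X_1)=nM_2(t)$.

(c) First, $T(Y)-T(Y')\le d$. In the Gaussian model this holds because $nT(Y)=h(Y)-h(Z)$ and $h(Y')\ge h(2^{-d}Y)=h(Y)-nd$. In the LD model, $nT(Y)=H(Y)$ and $Y'$ omits at most $nd$ bits. Second, \eqref{eq:chain} and $I(X_1;Y|W)\ge I(X_1;Y'|W)$ give
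\[
J(Y)-J(Y')\ge J_2(t)-J_2(t-d)\ge0.
\]
Subtract this from the first inequality.

(d) The maximum entropy bound gives $T(Y)\le\frac12\log(1+4^s+4^t)$, and $\frac12\log3<1$. In the LD model, at most $\max\{s,t,0\}$ bit positions are nonzero.
\end{proof}

Now take a sequence of reliable and secure codes. By Fano's inequality and the secrecy constraint, there is $\epsilon=\epsilon_n\to0$ with
\begin{equation}\label{eq:fano}
R_1+R_2\le M(Y_1)+\epsilon,\qquad M(Y_2)\le\epsilon.
\end{equation}
Secrecy enters only through the next lemma.

\begin{lemma}\label{lem:sec}
For $k\le n_E$ we have $M_1(k)\le J_2(k)+\epsilon$ and $M_2(k)\le J_1(k)+\epsilon$.
\end{lemma}
\begin{proof}
Attenuate $Y_2$ to an observation $Y$ with levels $(k,k)$. Then $M(Y)\le\epsilon$, and by Lemma~\ref{lem:basic}(a), for $i=1,2$,
\begin{align*}
M_i(k)+J_i(k)=T_i(k)&\le T(Y)=M(Y)+J(Y)\\
&\le\epsilon+J_1(k)+J_2(k).
\end{align*}
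Cancel $J_i(k)$.
\end{proof}

\subsection{Proof of Theorems 2 and 4: Upper Bounds for the WT-H and the MAC-WT}
By \eqref{eq:fano} it suffices to bound $M(Y_1)$ and let $n\to\infty$. The letters (a)--(d) refer to Lemma~\ref{lem:basic}.

\subsubsection{The bounds $r_{ub1}$ and \eqref{eq:mac1}}
Attenuate $Y_1$ by $n_p$. The result $Y$ has levels $s=m+(n_1-n_2)^+$ and $t=m+(n_2-n_1)^+$. By (c) and (d),
\begin{equation}\label{eq:budget}
M(Y_1)\le n_p+M(Y),\qquad M(Y)+J(Y)\le n_c+c.
\end{equation}
By (c), Lemma~\ref{lem:sec} and (a), in this order,
\begin{align*}
M_1(s)&\le M_1(m)+s-m\le J_2(m)+s-m+\epsilon\\
&\le J(Y)+(n_1-n_2)^++\epsilon.
\end{align*}
In the same way, $M_2(t)\le J(Y)+(n_2-n_1)^++\epsilon$. In the WT-H we have $M_2=0$. So (b) gives
\begin{align*}
M(Y)&\le J(Y)+(n_1-n_2)^++\epsilon&&\text{(WT-H)},\\
M(Y)&\le2J(Y)+n_\Delta+2\epsilon&&\text{(MAC-WT)}.
\end{align*}
Eliminating $J(Y)$ with \eqref{eq:budget} yields
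\begin{align*}
2M(Y)&\le n_c+(n_1-n_2)^++c+\epsilon&&\text{(WT-H)},\\
3M(Y)&\le2n_c+n_\Delta+2c+2\epsilon&&\text{(MAC-WT)}.
\end{align*}
With $M(Y_1)\le n_p+M(Y)$, these are the two bounds.

\subsubsection{The bound $r_{ub2}$}
In the WT-H, (b) and (d) give $M(Y_1)\le M_1(n_1)\le T_1(n_1)\le n_1+c$.

\subsubsection{The bounds $r_{ub3}$ and \eqref{eq:mac2}}
We may assume $n_1\ge n_2$, since otherwise $r_{ub3}\ge r_{ub2}$. Let $k=\min\{m,n_\Delta\}$, so that $r_{ub3}=n_1-k$. Attenuate $Y_1$ by $n_1-k$. The result $Y'$ has levels $(k,t')$ with $t'=k-n_\Delta\le0$. By (c) and (b),
\begin{align*}
M(Y_1)&\le n_1-k+M(Y')-J_2(n_2)+J_2(t')\\
&\le n_1-k+[M_1(k)-J_2(n_2)]+T_2(t').
\end{align*}
The bracket is at most $\epsilon$ by Lemma~\ref{lem:sec}, because $k\le n_E$ and $k\le n_2$. The last term is at most $c$ by (d). This argument applies to both channels, and completes the proof.\qed

\section{Conclusions}
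The upper bounds of \cite{FW} follow from two elementary lemmas on the message part and the jamming part of a received signal. The proof is the same for the Gaussian and the deterministic models, has an explicit constant and allows stochastic encoders. Because it conditions on the messages, it also carries the third helper bound over to the MAC-WT. This gives the secrecy sum-capacity to within a constant whenever $m\le3n_\Delta$. For closer link strengths, the gap between the layered schemes and the upper bounds is not resolved here.

\end{document}
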